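\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\bbz{\mathbb{Z}}
\def\bbq{\mathbb{Q}}
\def\bbe{\mathbb{E}}
\def\bbp{\mathbb{P}}
\def\ocal{\mathcal{O}}
\def\afr{\mathfrak{a}}
\def\pfr{\mathfrak{p}}
\def\f{\mathfrak{f}}
\def\vare{\varepsilon}
\newcommand{\gen}[2]{\langle #1\rangle_{#2}}
\newcommand{\step}[2]{\par\smallskip\noindent{\bf Step #1.} (#2)}

\begin{document}
\title[Sum-product phenomena: local fields and Dedekind domains]{Sum-product phenomena: arbitrary local fields and Dedekind domains.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Bounded generation by sums and products is proved over all non-Archimedean local fields, and modulo all ideals of finite index in Dedekind domains. The constants depend on neither the degree nor the characteristic, and the exponents are optimal.
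\end{abstract}
\maketitle

\section{Introduction}
\subsection{Bounded generation and earlier work.}
For a subset $A$ of a commutative ring and a positive integer $C$, put
\[
\gen{A}{C}:=\Big\{\sum_{i=1}^C\prod_{j=1}^C a_{ij}-\sum_{i=1}^C\prod_{j=1}^C a'_{ij}\ \Big|\ a_{ij},a'_{ij}\in A\Big\}.
\]
A {\em bounded generation} theorem says that if $A$ is large, then $\gen{A}{C}$ contains a large algebraic object for a bounded $C$. The model is the following consequence of the work of Bourgain, Katz and Tao \cite{BKT}, which we quote in the form proved in \cite[Section 4.2]{SG}.
\begin{itemize}
\item[(BKT)] For every $\vare>0$ there is $C$ such that, if $\f$ is a finite field, $0,1\in B\subseteq\f$ and $|B|\ge|\f|^{\vare}$, then $\gen{B}{C}$ is a subfield.
\end{itemize}

Let $K$ be a non-Archimedean local field, with ring of integers $\ocal$, uniformizer $\pfr$, valuation $v$, and residue field $\f$ of order $q$. Write $\pi_N$ for reduction modulo $\pfr^N$. Following Bourgain's results for $\bbz/n\bbz$ \cite{Bou08} and for a fixed $p$-adic field \cite[Appendix]{BG}, Salehi Golsefidy \cite[Theorem 1]{SG} proved the following. If $[K:\bbq_p]\le d$, $N\gg_{\vare,d}1$, and $A\subseteq\ocal$ satisfies $|\pi_N(A)|\ge q^{\vare N}$, then
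\begin{equation}\label{e:SG}
\pi_{N_2}(a\ocal_0)\subseteq\pi_{N_2}(\gen{A}{C}),\qquad v(a)+\lfloor\delta N\rfloor\le N_2\le CN,
\end{equation}
for some $a\in\ocal$ and $N_2$. Here $\ocal_0$ is the ring of integers of a subfield $K_0$ with $[K:K_0]\le 4/\vare$, and $C$ and $\delta$ depend on $\vare$ and $d$. He asked whether the restriction on $K$ can be dropped and, if not, what has to be known about $K$ \cite[Question 5]{SG}. He also conjectured an analogue for arbitrary ideals in number fields of degree at most $d$ \cite[Conjecture 6]{SG}. Tang and Zhang \cite{TZ} proved this conjecture, again with constants depending on $d$.

Some related results are free of the degree. Theorem 4 of \cite{SG} is one; it assumes a large residue field, a lower bound at many scales, and an element of valuation one in $A-A$. De Saxc\'e and O'Regan (see \cite{OR} and the discussion there) obtained expansion estimates in extensions of $\bbq_p$ whose exponent is independent of the degree. These hold at sufficiently small scales, for non-concentrated sets which avoid subalgebras. The structure theorem of Krupi\'nski and Machado \cite{KM} covers all rings, but it does not have the polynomial bounds that are needed for sets of size $q^{\vare N}$.

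\subsection{Main results.}
Let $\tau:\f\to\ocal$ be the Teichm\"uller section. We call a subring $S$ of $\pi_M(\ocal)$ {\em standard} if, for a subfield $\f_0\subseteq\f$ and a non-zero $\xi\in\pfr\ocal$,
\[
S=\pi_M\Big(\Big\{\sum_{j\ge0}\tau(c_j)\xi^j\ \Big|\ c_j\in\f_0\Big\}\Big).
\]
Its {\em index} is $v(\xi)[\f:\f_0]$ and its {\em length} is $\lceil M/v(\xi)\rceil$. The basic example is $\pi_M(\ocal_0)$ for a closed subfield $K_0$ of finite index; the index is then $[K:K_0]$.

\begin{thm}\label{t:local}
Let $0<\vare\le1$ and let $L\ge2$ be an integer. There are $N_0=N_0(\vare)$ and $C=C(\vare,L)$ such that the following holds for every non-Archimedean local field $K$ and every $N\ge N_0$. Suppose $A\subseteq\ocal$ and $|\pi_N(A)|\ge q^{\vare N}$. Let $a_0$ be an element of $A$ of least valuation. Then there are an integer $M$, a standard subring $S\subseteq\pi_M(\ocal)$, and $b\in\ocal$ such that
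\begin{align*}
&LN\le M\le\vare CN,\qquad v(b)\le M/L,&&\text{(Scale and thickness)}\\
&bS\subseteq\pi_M(a_0^{-C}\gen{A}{C})\subseteq S,&&\text{(Bounded generation)}\\
&S\text{ has index at most }1/\vare.&&\text{(Index)}
\end{align*}
\end{thm}

So, after rescaling, $\gen{A}{C}$ lies between a ring and a large ideal of that ring. The bound $1/\vare$ is attained when $A$ is the ring of integers of a subfield of index $1/\vare$.

For a finite extension $K/\bbq_p$ with ramification index $e$, let
\[
\kappa(K):=e\,(1+{\rm ord}_p\,e),
\]
and let $\kappa(K):=0$ in positive characteristic. This is the scale beyond which standard rings come from subfields.

\begin{cor}\label{c:subfield}
For $0<\vare\le1$ and an integer $L\ge1$ there is $C=C(\vare,L)$ with the following property. Suppose $N\ge N_0(\vare)$, $LN\ge\kappa(K)$, $A\subseteq\ocal$ and $|\pi_N(A)|\ge q^{\vare N}$. Then \eqref{e:SG} holds with $\delta=L$ for a closed subfield $K_0$ with $[K:K_0]\le1/\vare$.
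\end{cor}

This contains \cite[Theorem 1]{SG}. In addition, $C$ is independent of the degree, the thickness $\delta$ is as large as we like, the index is optimal, and positive characteristic is included. The condition on $\kappa(K)$ cannot be removed.

\begin{prop}\label{p:example}
Let $p$ be odd, $e=p^k$ with $k\ge1$, and $K=\bbq_p(\pfr)$ where $\pfr^e=p$. There is a unital subring $A\subseteq\ocal$ with $|\pi_N(A)|\ge q^{N/p}$ for all $N\le\kappa(K)$ and with the following property. If $[K:K_0]=n$, $N_2\le\kappa(K)$ and $\pi_{N_2}(a\ocal_0)\subseteq\pi_{N_2}(A)$, then $N_2-v(a)\le n+1+e\log_pn$.
\end{prop}

Here $\gen{A}{C}=A$ and $\kappa(K)=e(k+1)$. Fix any $C$, any $\delta$, and any bound on $[K:K_0]$. For large $k$, Proposition \ref{p:example} shows that \eqref{e:SG} fails at $N=\lfloor\kappa(K)/C\rfloor$. This answers \cite[Question 5]{SG}. The statement with subfields is false for unrestricted $K$. It is true, with uniform constants, once $N\gg\kappa(K)$, and for the fields above this threshold has the right order. With standard rings in place of subfields, nothing has to be known about $K$.

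\subsection{Bounded generation in quotients of a Dedekind domain.}
For an ideal $\afr$ of a ring $R$, let $\pi_{\afr}$ be the quotient map, $N(\afr):=|R/\afr|$, and $(\afr:a):=\{x\in R\mid xa\in\afr\}$. Multiplication by $a$ embeds $R/(\afr:a)$ in $R/\afr$.

\begin{thm}\label{t:global}
For every $\eta>0$ there is $C=C(\eta)$ such that the following holds. Let $R$ be a Dedekind domain, $\afr$ a non-zero ideal of finite index, and $A$ a non-empty subset of $R$. Then there are an ideal $\afr_2\supseteq\afr^C$, an element $a\in R$, and a unital subring $S\subseteq R/(\afr_2:a)$ such that
\[
aS\subseteq\pi_{\afr_2}(\gen{A}{C})\qquad\text{and}\qquad|S|\ge|\pi_{\afr}(A)|\,N(\afr)^{-\eta}.
\]
\end{thm}

The exponent is optimal: if $R=\f[t]$, $\afr=(t)$ and $A$ is a subfield of $\f$, then necessarily $|S|\le|A|$.

\begin{cor}\label{c:number}
Let $0<\delta<\vare\le1$. There is $C$, depending only on $\vare-\delta$, such that the following holds for the ring of integers $R$ of every number field $k$. If $\afr\neq0$ and $|\pi_{\afr}(A)|\ge N(\afr)^{\vare}$, then there are $\afr_2\supseteq\afr^C$ and $a\in R$ with
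\[
\pi_{\afr_2}(\bbz a)\subseteq\pi_{\afr_2}(\gen{A}{C}),\quad N(\afr_2:a)\ge N(\afr)^{\delta},\quad|\pi_{\afr_2}(\bbz a)|\ge N(\afr)^{\delta/[k:\bbq]}.
\]
\end{cor}
\begin{proof}
Apply Theorem \ref{t:global} with $\eta=\vare-\delta$, and note that $1\in S$. The integer $m=|\pi_{\afr_2}(\bbz a)|$ lies in $(\afr_2:a)$, so $m^{[k:\bbq]}\ge N(\afr_2:a)\ge|S|$.
\end{proof}

Thus \cite[Conjecture 6]{SG} holds with no bound on the degree and with every $\delta<\vare$, which strengthens the main theorem of \cite{TZ}. An exponent of order $1/[k:\bbq]$ in the last inequality is unavoidable, as $\afr=pR$ shows.

Two things are not claimed. The constants are effective, but we do not determine their order of growth. Also, the ideal $(\afr_2:a)$ in Theorem \ref{t:global} is only shown to divide $\afr^C$ and not $\afr$, so we do not obtain a global counterpart of the sharp index in Theorem \ref{t:local}.

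\subsection{An outline of the proofs.}
\step{1}{Covering a ball and removing scalars} A bounded number of dilates of $A-A$ add up to a ball modulo $\pfr^{2N}$. Each approximate linear relation among the scalars lets us remove one of them. This scheme is due to Edgar and Miller \cite{EM} and to Bourgain, Katz and Tao \cite{BKT}; a multi-scale form of it appears in \cite{SG}.

\step{2}{The ring of multipliers} When no relation is left, a sum-product set is an additive group at a fine scale, and this group is stable under {\em ratios} of its elements. (For another use of ratio sets see \cite{GKZ,OR}.) Its ring of multipliers is therefore standard. This takes the place of the classification of subrings of $\ocal$, which is where the degree enters in \cite{SG}.

\step{3}{Conditional entropy} For Theorem \ref{t:global} we reveal the primes one at a time, as in \cite{Bou08,TZ}. We take sums and products until the conditional entropy stops growing at most primes; compare the fibring argument of \cite{GGMT}. At such a prime, the scalars that cause little growth are almost closed under the ring operations. This is an entropy form of a familiar use of Ruzsa calculus \cite{BKT,Bou10}; see also \cite{MO}. The local theorem then produces a dense subset of a product of standard rings.

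\step{4}{From a dense set to a product of ideals} There may be arbitrarily many primes of the same norm, so a sum over all characters is not available. We use instead a weighted variant of Pajor's form of the Sauer--Shelah lemma \cite{Paj}.

\subsection{Notation.}
If $0,1\in B$, then $[B]_t$ is the set of sums of $t$ terms of the form $\pm b_1\cdots b_t$ with $b_i\in B$. These sets increase with $t$. Logarithms are natural unless a base is shown. We write $H$ for Shannon entropy, $I(\,\cdot\,;\,\cdot\,)$ for mutual information, and $\phi(x):=-x\log x-(1-x)\log(1-x)$.

\section{Structure of standard subrings}
Let $S\subseteq\pi_M(\ocal)$ be standard, with data $\f_0$ and $\xi$, and length $\ell$. Distinct digits $(c_0,\dots,c_{\ell-1})$ give distinct elements, so $|S|=|\f_0|^{\ell}$. An element with $c_0\ne0$ is a unit of $\pi_M(\ocal)$, and hence of the finite subring $S$. So every non-zero element is a unit times a power of $\xi$, its valuation is a multiple of $v(\xi)$, and the ideals of $S$ are the $\xi^jS$.

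\subsection{Products of well-spread sets.}
Call $B\subseteq\xi^mS$ {\em $m$-spread} if it carries a probability measure which gives mass at most $|\f_0|^{-3j/4}$ to every coset of $\xi^{m+j}S$, for $0\le j\le\ell-m$. The next lemma is a routine Fourier estimate; compare \cite[Lemma A.1]{BG}.

\begin{lem}\label{l:spread}
If $2m<\ell$ and $B_1,\dots,B_{16}$ are $m$-spread, then $B_1B_2+\dots+B_{15}B_{16}=\xi^{2m}S$.
\end{lem}
\begin{proof}
Dividing by $\xi^m$ and passing to $S/\xi^{\ell-2m}S$, we may assume $m=0$. Put $Q=|\f_0|$. Let $\chi$ be an additive character which is trivial on $\xi^jS$ but not on $\xi^{j-1}S$. The pairing $\chi(xy)$ on $S/\xi^jS$ is non-degenerate, so the matrix $Q^{-j/2}(\chi(xy))_{x,y}$ is unitary. The images of our measures in $S/\xi^jS$ have squared $\ell^2$-norm at most $Q^{-3j/4}$. Hence $|\bbe\chi(x_1x_2)|\le Q^{-j/4}$ for independent samples $x_i\in B_i$. The non-trivial Fourier coefficients of $x_1x_2+\dots+x_{15}x_{16}$ therefore have total modulus at most $\sum_{j\ge1}(Q^j-Q^{j-1})Q^{-2j}<1$. So every value has positive probability.
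\end{proof}

\subsection{Standard subrings and subfields.}
\begin{lem}\label{l:lift}
Let $S\subseteq\pi_M(\ocal)$ be standard of index $n$, and suppose $M>2\kappa$, where $\kappa=\kappa(K)$. Then $\pi_{M-\kappa}(S)=\pi_{M-\kappa}(\ocal_0)$ for a closed subfield $K_0$ of index $n$.
\end{lem}
\begin{proof}
In positive characteristic take $K_0=\tau(\f_0)((\xi))$.

In characteristic zero, $p$ is a non-zero element of $S$, so $r:=v(\xi)$ divides $e$. Put $e_0=e/r$. Let $\ocal_u=\bbz_p[\tau(\f_0)]$, the ring of integers of the unramified extension $K_u$ of $\bbq_p$ with residue field $\f_0$. As $p$ is $\xi^{e_0}$ times a unit of $S$, successive approximation gives $S=\pi_M(\sum_{i<e_0}\ocal_u\xi^i)$. So $v(g(\xi))\ge M$ for a monic $g\in\ocal_u[x]$ of degree $e_0$. The non-zero terms of $g'(\xi)$ have distinct valuations modulo $e$, whence
\[
v(g'(\xi))\le v(e_0\xi^{e_0-1})<\kappa.
\]
By Hensel's lemma, $g$ has a root $\xi'\in\ocal$ with $v(\xi'-\xi)>M-\kappa>r$. The field $K_0=K_u(\xi')$ has degree at most $e_0$ over $K_u$, and $v(\xi')=r$. So $K_0/K_u$ is totally ramified of degree $e_0$, with uniformizer $\xi'$. Therefore $[K:K_0]=n$, and $\ocal_0$ consists of the series $\sum\tau(c_j)\xi'^j$ with $c_j\in\f_0$.
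\end{proof}

\begin{proof}[Proof of Proposition \ref{p:example}]
Let $\xi=\pfr^p(1+p\pfr)$ and $A=\bbz_p[\xi]$. Since $p$ is odd, induction on $j$ gives
\begin{equation}\label{e:power}
v\big((1+p\pfr)^{p^{j-1}}-1\big)=je+1\qquad(j\ge1).
\end{equation}
Taking $j=k$, we get $v(\xi^{e/p}-p)>\kappa:=\kappa(K)$. So $\pi_{\kappa}(A)$ is a quotient of the discrete valuation ring $\bbz_p[x]/(x^{e/p}-p)$, and it is standard with $v(\xi)=p$. This gives the lower bound on $|\pi_N(A)|$. It also shows that every valuation below $\kappa$ which occurs in $A$ is divisible by $p$.

The norm of $\pfr$ from $K$ to $K_0$ is $\zeta\pfr^n$ with $\zeta\in K$ and $\zeta^e=1$. As $p-1\nmid e$, we have $\zeta=1$. So $\pfr^n\in\ocal_0$, and both $a$ and $a\pfr^n$ lie in $A$ modulo $\pfr^{N_2}$. We may assume $v(a)<N_2$, so that $p\mid v(a)$. If $n=1$, then $p\nmid v(a\pfr)$ forces $N_2\le v(a)+1$. Otherwise $n=p^j$ with $j\ge1$, and $a(\xi^{n/p}-\pfr^n)$ lies in $A$ modulo $\pfr^{N_2}$. By \eqref{e:power} its valuation is $v(a)+n+je+1$. This is prime to $p$, so it is at least $N_2$.
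\end{proof}

\section{Getting a thick segment over a local field}
This section proves Theorem \ref{t:local} and Corollary \ref{c:subfield}. Both follow from the next proposition.

\begin{prop}\label{p:core}
For $0<\vare\le1$ and an integer $L\ge1$ there is an integer $t=t(\vare,L)$ such that the following holds. Suppose $N\ge2/\vare$, $0,1\in B\subseteq\ocal$ and $|\pi_N(B)|\ge q^{\vare N}$. Then there are an integer $M\in[LN,tN]$, a standard ring $S\supseteq\pi_M(B)$ with $v(\xi)<N$, and $b\in\ocal$ with $\pi_M(b)\in S$ and $v(b)\le M/L$, such that $bS\subseteq\pi_M([B]_t)$.
\end{prop}
\begin{proof}
Since $|\pi_N(B)|>q^{\lceil\vare N/2\rceil}$, there is $y\in B-B$ with $\vare N/2\le v(y)<N$. We say that ${\rm Cov}(n,m,s)$ holds if, for some $\alpha_1,\dots,\alpha_n\in\ocal$,
\begin{equation}\label{e:cov}
\pfr^m\ocal\subseteq\alpha_1[B]_s+\dots+\alpha_n[B]_s+\pfr^{m+N}\ocal.
\end{equation}

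\step{1}{The first covering} We show ${\rm Cov}(n,N,2)$ for $n=\lfloor2/\vare\rfloor+1$. Let $x_j,x_j'$ be independent and uniform on a set of representatives in $B$ for $\pi_N(B)$. Let $\chi$ be a character of $\pi_{2N}(\ocal)$ which is non-trivial on $\pfr^N\ocal$. For $\alpha$ uniform in $\pi_{2N}(\ocal)$, the average of $|\bbe\chi(\alpha x_1)|^2$ is the probability that $\chi$ is trivial on $(x_1-x_1')\ocal$. This is $\bbp(x_1=x_1')\le q^{-\vare N}$. So the $\alpha_j$ can be chosen such that
\[
\sum_{\chi}\prod_{j=1}^n|\bbe\chi(\alpha_jx_j)|^2\le q^{2N-n\vare N}<1,
\]
where the sum runs over these characters. Now evaluate the distribution of $\sum_j\alpha_j(x_j-x_j')$ at a point of $\pi_{2N}(\pfr^N\ocal)$ by Fourier inversion. The remaining characters contribute non-negative terms, and the trivial one contributes $1$. So the point has positive probability.

\step{2}{Raising the precision} Suppose \eqref{e:cov} holds with $m\ge N$, and put
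\[
D:=m+N,\qquad M:=LD,\qquad P:=M+D.
\]
The error term in \eqref{e:cov} lies in $y\pfr^m\ocal$, so we may apply \eqref{e:cov} to it after dividing by $y$, and repeat. Each round gains at least $\vare N/2$ digits. Hence there is $s_1\ge s$, bounded in terms of $\vare,L,s$ and $m/N$, such that
\begin{equation}\label{e:fine}
\pfr^m\ocal\subseteq\alpha_1[B]_{s_1}+\dots+\alpha_n[B]_{s_1}+\pfr^{2P+D}\ocal.
\end{equation}
We may also assume that $[B]_{s_1}$ contains a power $b$ of $y$ with $m\le v(b)<D$.

\step{3}{Removing scalars} Put $s_2=3s_1^2$. For $\omega\in[B]_{s_2}^n$ write $v(\omega)=\min_jv(\omega_j)$. Call $\omega$ a {\em relation} if
\[
v(\omega)<2P\qquad\text{and}\qquad v\Big(\sum_j\alpha_j\omega_j\Big)\ge v(\omega)+D.
\]
Suppose there is a relation, with $v(\omega)=v(\omega_n)$, say. If $z\equiv\sum\alpha_jb_j\pmod{\pfr^D}$ with $b_j\in[B]_s$, then
\[
\omega_nz\equiv\sum_{j<n}\alpha_j(\omega_nb_j-\omega_jb_n)\pmod{\pfr^{v(\omega)+D}}.
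\]
So ${\rm Cov}(n-1,m+v(\omega),2ss_2)$ holds, and we return to Step 2. Since ${\rm Cov}(0,m,s)$ is false, the process stops after at most $2/\vare+1$ rounds. From now on there is no relation, and $m/N$ and $s_1$ are bounded in terms of $\vare$ and $L$.

\step{4}{Stability under ratios} Let $\Gamma:=([B]_{s_1}\cap\pfr^m\ocal)+\pfr^P\ocal$. We claim that
\begin{equation}\label{e:ratio}
\Gamma+(x'/x)\Gamma\subseteq\Gamma\quad\text{whenever }x,x'\in[B]_{s_1}\text{ and }v(x)\le\min(P,v(x')).
\end{equation}
Let $z,z'\in[B]_{s_1}\cap\pfr^m\ocal$ and $u=z+(x'/x)z'$. By \eqref{e:fine}, $\alpha_1u\equiv\sum\alpha_jb_j\pmod{\pfr^{2P+D}}$ for some $b_j\in[B]_{s_1}$. The vector
\[
\omega=(xb_1-xz-x'z',\ xb_2,\ \dots,\ xb_n)\in[B]_{s_2}^n
\]
satisfies $v(\sum\alpha_j\omega_j)\ge2P+D$. It is not a relation, so $v(\omega)\ge2P$. Its first coordinate is $x(b_1-u)$, so $v(b_1-u)\ge P$. Thus $u\in\Gamma$, and \eqref{e:ratio} follows.

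\step{5}{The ring of multipliers} By \eqref{e:ratio}, $\Gamma$ is an additive group, and
\[
\Lambda:=\{u\in\ocal\mid u\Gamma\subseteq\Gamma\}
\]
is a ring which contains $B$ and all the ratios in \eqref{e:ratio}. It contains $\pfr^P\ocal$, so it is closed. Let $\f_0$ be its image in $\f$. Then $\tau(\f_0)\subseteq\Lambda$, since $u^{q^k}$ converges to the Teichm\"uller representative of $u$. Let $\xi\in\Lambda$ have the least positive valuation $r$. Then $r\le v(y)<N$.

Let $u\in\Lambda$ with $v(u)<M$, and choose $j$ with $jr\le v(u)<(j+1)r$. The elements $b\xi^j$ and $bu$ lie in $\Gamma$ and have valuation less than $P$. Choose $x,x'\in[B]_{s_1}$ congruent to them modulo $\pfr^P$. Then $x'/x$ lies in $\Lambda$, and it equals $u/\xi^j$ up to a factor in $1+\pfr\ocal$. Its valuation is less than $r$, so it is a unit with residue $c\in\f_0$. Hence $u-\tau(c)\xi^j$ is an element of $\Lambda$ of larger valuation than $u$. Repeating this, we see that $S:=\pi_M(\Lambda)$ is standard. Finally, $b\in\Lambda$, $v(b)<M/L$, and $bS\subseteq\pi_M(\Gamma)\subseteq\pi_M([B]_{s_1})$.
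\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
Choose $N_0\ge2/\vare$ with $\vare-1/N_0>1/(\lfloor1/\vare\rfloor+1)$. Put $A'=a_0^{-1}A$, so that $1\in A'$ and $|\pi_N(A')|\ge q^{\vare N}$. Apply Proposition \ref{p:core} to $B=A'\cup\{0\}$ with $2L$ in place of $L$. We get $t$, $M$, $S$ and an element $b_0$.

Pick $u,u'\in A'$ with $v(u-u')<N$, and let $b=(u-u')b_0$. Then $v(b)\le M/L$. Let $C=\lceil(t+1)/\vare\rceil$. Padding products with $1$ and sums with $1-1$, we see that $(u-u')[B]_t\subseteq\gen{A'}{C}=a_0^{-C}\gen{A}{C}$. This gives the first inclusion. The second holds because $S$ is a ring containing $\pi_M(A')$.

If $n$ is the index of $S$, then
\[
q^{\vare N}\le|\pi_N(S)|=|\f_0|^{\lceil N/v(\xi)\rceil}\le q^{N/n+1}.
\]
By the choice of $N_0$, we get $n\le\lfloor1/\vare\rfloor$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:subfield}]
Apply Theorem \ref{t:local} with $4L$ in place of $L$. Then $M\ge4\kappa(K)$ and $v(b)+LN\le M/2\le M-\kappa(K)$. Take $K_0$ from Lemma \ref{l:lift}, $a=a_0^Cb$, and $N_2=v(a)+LN$. The hypothesis on $A$ forces $v(a_0)\le(1-\vare)N$, so $N_2\le C(1-\vare)N+M\le CN$.
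\end{proof}

\section{Scalar-sum inequalities for conditional entropy}
The aim here is Proposition \ref{p:many}, which turns a large subset of a product of valuation rings into a dense subset of a product of standard rings.

\subsection{Scalars with little growth.}
For independent random variables $U,V,V'$ in a finite abelian group and a homomorphism $\psi$, we have
\begin{align}
H(U)&\le H(U+V),\label{e:1}\\
H(U+V+V')-H(U+V)&\le H(U+V')-H(U),\label{e:2}\\
H(\psi U+\psi V)-H(\psi U)&\le H(U+V)-H(U),\label{e:3}\\
H(U-V)&\le H(U+V')+H(V+V')-H(V').\label{e:4}
\end{align}
The first three follow from $H(U+V)-H(U)=I(U+V;V)$ and the data processing inequality. The last is Ruzsa's triangle inequality; see \cite{Tao}.

Let $(Y,Z)$ be a pair of finitely valued random variables, with $Y$ in a finite quotient of $\ocal$. Let $(Y_j,Z_j)$, $j\ge0$, be independent copies of it. We write $H^*$ and $I^*$ for entropy and mutual information conditioned on all the $Z_j$. Under this conditioning the $Y_j$ are still independent, so \eqref{e:1}--\eqref{e:4} apply to $H^*$. For $\lambda\in\ocal$, put
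\[
\rho(\lambda):=H^*(Y_1+\lambda Y_2)-H^*(Y_1)\ge0.
\]
We write $\bar\rho$ for the mean of $\rho(\lambda)$ when $\lambda$ is distributed like $Y$.

\begin{lem}\label{l:rho}
For $\lambda,\lambda'\in\ocal$ we have $\rho(-1)\le2\rho(1)$,
\[
\rho(\lambda\lambda')\le\rho(\lambda)+\rho(\lambda'),\qquad\text{and}\qquad\rho(\lambda+\lambda')\le\rho(\lambda)+\rho(\lambda')+2\rho(1).
\]
\end{lem}
\begin{proof}
The first bound is \eqref{e:4}. By \eqref{e:1} and \eqref{e:2},
\[
H^*(Y_1+\lambda\lambda'Y_3)\le H^*(Y_1+\lambda Y_2)+H^*(\lambda Y_2+\lambda\lambda'Y_3)-H^*(\lambda Y_2),
\]
and \eqref{e:3} gives the second bound. For the third, let $V=Y_1+\lambda(Y_2+Y_3)+\lambda'(Y_2+Y_4)$. By \eqref{e:1},
\[
H^*(Y_1+(\lambda+\lambda')Y_2)\le H^*(V)=H^*(V|Y_2)+I^*(V;Y_2).
\]
By \eqref{e:2}, $H^*(V|Y_2)\le H^*(Y_1)+\rho(\lambda)+\rho(\lambda')$. Also $V$ is a function of $Y_1$, $Y_2+Y_3$ and $Y_2+Y_4$, which are independent given $Y_2$ and the $Z_j$. Hence
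\[
I^*(V;Y_2)\le I^*(Y_2+Y_3;Y_2)+I^*(Y_2+Y_4;Y_2)=2\rho(1).\qedhere
\]
\end{proof}

\subsection{One prime.}
Fix $0<c,\gamma<1/3$. We treat two cases in parallel.
\begin{itemize}
\item The {\em field case}: $N=1$, and we put $L_0:=1$.
\item The {\em thick case}: $N\ge4/c$, and we put $L_0:=t(c/2,\lceil3/\gamma\rceil)$, with $t$ as in Proposition \ref{p:core}.
\end{itemize}
Let $w:=N\log q$. Note that $w\ge\log2>1/2$.

\begin{lem}\label{l:one}
Let $\beta>0$ be sufficiently small in terms of $c$ and $\gamma$. Suppose $Y$ takes values in $\pi_{L_0N}(\ocal)$, $H(\pi_NY|Z)\ge cw$, and $\max(\rho(1),\bar\rho)\le\beta^2w$. Then there are $M\in[N,L_0N]$ and a standard ring $S\subseteq\pi_M(\ocal)$ such that
\[
\bbp(\pi_MY\notin S)\le\beta,\qquad\log|S|\ge cw/2,\qquad H(\pi_MY|Z)\ge(1-2\gamma)\log|S|.
\]
The ring $S$ is a field in the field case, and it has length at least $1/\gamma$ in the thick case.
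\end{lem}
\begin{proof}
\step{1}{The ring} Let $B=\{\lambda\in\ocal\mid\rho(\lambda)\le\beta w\}$. Then $0,1\in B$, and $\bbp(Y\notin B)\le\beta$ by Markov's inequality. So
\[
cw\le H(\pi_NY)\le\phi(\beta)+\beta w+\log|\pi_N(B)|,
\]
which gives $\log|\pi_N(B)|\ge cw/2$ for small $\beta$.

In the field case let $M=1$, and let $S=J$ be the subfield that (BKT) gives for $\pi_1(B)$. In the thick case apply Proposition \ref{p:core} with $\vare=c/2$ and $L=\lceil3/\gamma\rceil$, and let $J=bS$. In both cases $\pi_M(B)\subseteq S$, which gives the first two assertions. Moreover $J\subseteq\pi_M([B]_t)$ for some $t=t(c,\gamma)$, and
\begin{equation}\label{e:uJ}
|uJ|\ge|S|^{1-\gamma}\qquad\text{for all }u\in\ocal\text{ with }v(u)<N.
\end{equation}
This is clear in the field case. In the thick case the length satisfies $\ell\ge M/v(\xi)\ge L$, and
\[
\log_{|\f_0|}|uJ|\ge\frac{M-N-v(b)}{v(\xi)}\ge(1-2/L)(\ell-1)\ge(1-3/L)\ell.
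\]

\step{2}{An upper bound for scalar-sums} By Lemma \ref{l:rho}, $\rho\le t(t+4)\beta w$ on $[B]_t$. For $\lambda=(\lambda_1,\dots,\lambda_k)\in J^k$, let $V_{\lambda}=\sum_j\lambda_j\pi_M(Y_j)$. By \eqref{e:1}, \eqref{e:2} and \eqref{e:3},
\begin{equation}\label{e:upper}
H^*(V_{\lambda})\le H^*(\pi_MY_0+V_{\lambda})\le H(\pi_MY|Z)+kt(t+4)\beta w.
\end{equation}

\step{3}{A lower bound for random scalars} Let $Y_j'$ be a fresh sample from the distribution of $Y$ given $Z=Z_j$, and define $V'_{\lambda}$ from the $Y_j'$. Let $p_j$ be the probability, given $(Y_j,Z_j)$, that $\pi_NY_j'=\pi_NY_j$.

Fix all the $(Y_j,Z_j)$, and let $\lambda$ be uniform in $J^k$. If $u=Y_j-Y_j'$ has valuation less than $N$ for some $j$, then $\lambda_ju$ is uniform on $uJ$. So by \eqref{e:uJ} the probability of $V'_{\lambda}=V_{\lambda}$ is at most $p_1\cdots p_k+|S|^{\gamma-1}$. Jensen's inequality in $\lambda$ gives
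\[
\bbe_{\lambda}H^*(V_{\lambda})\ge\bbe\big[-\log\min(1,\ p_1\cdots p_k+|S|^{\gamma-1})\big].
\]

The variables $-\log p_j$ are independent and non-negative, with mean at least $cw$. There are $e^w$ classes modulo $\pfr^N$, so $\bbp(-\log p_j>w+x)\le e^{-x}$ for $x\ge0$. Hence their second moment is at most $w^2+2w+2\le9w^2$. By Chebyshev's inequality, $p_1\cdots p_k\le e^{-ckw/2}$ with probability at least $1-36/(c^2k)$. As $|S|\le e^{L_0w}$, we obtain for large $k$
\[
\bbe_{\lambda}H^*(V_{\lambda})\ge\Big(1-\frac{36}{c^2k}\Big)\Big((1-\gamma)\log|S|-e^{(L_0-ck/2)w}\Big).
\]
Recall that $\log|S|\ge cw/2\ge c/4$. So for a suitable $k=k(c,\gamma)$ the right side is at least $(1-3\gamma/2)\log|S|$. Now take $\beta$ with $kt(t+4)\beta\le c\gamma/4$, and compare with \eqref{e:upper}.
\end{proof}

\subsection{Many primes.}
Let $\ocal_i$ be valuation rings of local fields, with residue fields of order $q_i$, where $i$ runs over a finite ordered set $I$. Let $N_i$ be positive integers, and put
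\[
w_i:=N_i\log q_i,\qquad w(T):=\sum_{i\in T}w_i,\qquad W:=w(I).
\]
Then $|T|\le2w(T)$ for every $T\subseteq I$. Let $\pi_T$ be the projection from $\prod_i\ocal_i$ to $\prod_{i\in T}\pi_{N_i}(\ocal_i)$, and let $\pi:=\pi_I$.

A finite set $X\subseteq\prod_i\ocal_i$ is {\em $\nu$-normalized} if there is $G\subseteq X$ with $|G|\le\nu$ such that, for each $i$, some $g\in G$ has $g_i=1$.

Let $X$ be a subset of a ring. A subset of a quotient of that ring is {\em $C$-generated} by $X$ if it lies in the image of $F(X,\dots,X)$, where $F$ is a {\em homogeneous} integer polynomial whose degree and sum of absolute values of coefficients lie in $[1,C]$. This notion is transitive, with a larger constant.

\begin{prop}\label{p:many}
Given $c,\gamma$ and $\nu$, there is $C$ such that the following holds. Let $X$ be $\nu$-normalized. Suppose that all the $N_i$ are in the field case, or that all are in the thick case. Put $\theta=1$ in the first case and $\theta=c/L_0$ in the second. Then there are a subset of $I$, integers $M_i\in[N_i,L_0N_i]$ and standard rings $S_i\subseteq\pi_{M_i}(\ocal_i)$ indexed by this subset, and a non-empty set $E\subseteq\prod S_i$ which is $C$-generated by $X$, such that
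\[
|E|\ge\prod|S_i|^{1-3\gamma}\qquad\text{and}\qquad\log|E|\ge\theta(1-\gamma)\big(\log|\pi(X)|-cW\big).
\]
The $S_i$ are fields in the field case, and have length at least $1/\gamma$ in the thick case.
\end{prop}
\begin{proof}
Fix $\beta$ as in Lemma \ref{l:one}, and so small that $2\phi(\beta)+(L_0+1)\beta\le c\gamma/2$.

\step{1}{Choosing the primes} Let $x$ be uniform on a set of representatives in $X$ for $\pi(X)$. We define $T\subseteq I$ recursively. For a random vector $Y$, write
\[
Z_i(Y):=(\pi_{L_0N_j}Y_j)_{j\in T,\,j<i}.
\]
Put $i$ in $T$ exactly when $h_i:=H(\pi_{N_i}x_i|Z_i(x))\ge cw_i$. Let $h=\sum_{i\in T}h_i$, so that $h\ge cw(T)$.

Apply the chain rule to the variables $\pi_{L_0N_i}x_i$ for $i\in T$ and $\pi_{N_i}x_i$ for $i\notin T$. This gives
\[
\log|\pi(X)|\le cW+\sum_{i\in T}H(\pi_{L_0N_i}x_i|Z_i(x)).
\]
The last sum equals $h$ in the field case. In the thick case it is at most $L_0w(T)\le L_0h/c$. Therefore
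\begin{equation}\label{e:h}
h\ge\theta\big(\log|\pi(X)|-cW\big).
\end{equation}

\step{2}{Stabilizing the entropy} Let $Y^{(0)}=x$ and
\[
Y^{(k+1)}=Y'Y''+\sum_{g\in G}g^{2^k}(Y^g+\widetilde Y^g),
\]
where $Y',Y'',Y^g,\widetilde Y^g$ are independent copies of $Y^{(k)}$. So $Y^{(k)}$ is the value of a fixed homogeneous polynomial of degree $2^k$ at elements of $X$. For $i\in T$, let $f_i(k)=H(\pi_{L_0N_i}Y_i^{(k)}|Z_i(Y^{(k)}))$, and let $\rho_{i,k}$ be the function $\rho$ attached to this pair of random variables.

Choose $g\in G$ with $g_i=1$, and condition on $Z_i$ of every copy. This determines $Z_i(Y^{(k+1)})$. By \eqref{e:1} we may discard all the summands of $Y_i^{(k+1)}$ except $Y^g_i+\widetilde Y^g_i$. Alternatively, we may condition on $Y_i'$ as well and keep only $Y_i^g+Y_i'Y_i''$. Hence
\[
f_i(k+1)-f_i(k)\ge\max(\rho_{i,k}(1),\bar\rho_{i,k})\ge0.
\]
Keeping only $Y_i^g$ shows in the same way that $H(\pi_{N_i}Y_i^{(k)}|Z_i(Y^{(k)}))\ge h_i$ for all $k$.

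Since $\sum_if_i(k)\le L_0w(T)$, there is $k\le L_0/\beta^3$ with $\sum_i(f_i(k+1)-f_i(k))\le\beta^3w(T)$. So Lemma \ref{l:one} applies to $Y^{(k)}$ at every $i$ in a set $T_1\subseteq T$ with $w(T\setminus T_1)\le\beta w(T)$. Let $M_i$ and $S_i$ be its output, and put $\overline Y=(\pi_{M_i}Y_i^{(k)})_{i\in T_1}$. By the chain rule,
\begin{equation}\label{e:two}
H(\overline Y)\ge(1-2\gamma)\sum_{i\in T_1}\log|S_i|\qquad\text{and}\qquad H(\overline Y)\ge h-\beta w(T).
\end{equation}

\step{3}{Discarding exceptional coordinates} Let $U=\{i\in T_1\mid\overline Y_i\notin S_i\}$. Each $i$ lies in $U$ with probability at most $\beta$, so
\[
H(\overline Y)\le H(\overline Y|_{T_1\setminus U}\mid U)+(2\phi(\beta)+L_0\beta)\,w(T_1).
\]
Hence there is a value $U_0$ of $U$ such that the set $E$ of values of $\overline Y|_{T_1\setminus U_0}$ on the event $U=U_0$ satisfies
\[
\log|E|\ge H(\overline Y)-(2\phi(\beta)+L_0\beta)\,w(T_1).
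\]
We have $E\subseteq\prod_{i\in T_1\setminus U_0}S_i$. Both inequalities now follow from \eqref{e:h} and \eqref{e:two}, because $\log|S_i|\ge cw_i/2$ and $h\ge cw(T)$.
\end{proof}

\section{Getting a large subring in a quotient of a Dedekind domain}
\subsection{Dense subsets of a product of standard rings.}
Let $\Omega_1,\dots,\Omega_d$ be finite sets. Suppose each $\Omega_i$ comes with a finite list of {\em types}. A type $\sigma$ is a family of non-empty subsets of $\Omega_i$, together with a weight $\omega(\sigma)\ge0$. We assume that
\begin{equation}\label{e:types}
\frac{|B|}{|\Omega_i|}\le\sum_{\sigma\ni B}\omega(\sigma)\qquad\text{for every }B\subseteq\Omega_i.
\end{equation}
For $E\subseteq\prod\Omega_i$ and $x\in\Omega_1$, let $E_x$ be the fibre of $E$ over $x$. We say that $E$ {\em has type} $(\sigma_1,\dots,\sigma_d)$ if
\[
\{x\in\Omega_1\mid E_x\text{ has type }(\sigma_2,\dots,\sigma_d)\}\in\sigma_1.
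\]
For $d=0$ we only require that $E$ be non-empty. Thus an element of such a set can be built one coordinate at a time, and whatever was chosen earlier, the admissible choices for the $i$-th coordinate form a member of $\sigma_i$.

\begin{lem}\label{l:types}
The sum of $\omega(\sigma_1)\cdots\omega(\sigma_d)$ over all the types of $E$ is at least $|E|/\prod|\Omega_i|$.
\end{lem}
\begin{proof}
We use induction on $d$. For $\sigma'=(\sigma_2,\dots,\sigma_d)$, let $B_{\sigma'}$ be the set of $x$ such that $E_x$ has type $\sigma'$. Averaging the induction hypothesis over $x$ gives
\[
\frac{|E|}{\prod|\Omega_i|}\le\sum_{\sigma'}\omega(\sigma_2)\cdots\omega(\sigma_d)\frac{|B_{\sigma'}|}{|\Omega_1|}.
\]
Now apply \eqref{e:types} to each $B_{\sigma'}$.
\end{proof}

\begin{lem}\label{l:dense}
Let $S=S_1\times\dots\times S_d$ be a product of standard rings, and let $E\subseteq S$.
\begin{enumerate}
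\item[(a)] Suppose the $S_i$ are fields and $|E|\ge|S|^{1-\eta/16}$, where $0<\eta<1$. Then there is $T$ such that $\prod_{i\in T}S_i$ is $C(\eta)$-generated by $E$ and has at least $|S|^{1-\eta}$ elements.
\item[(b)] Suppose the $S_i$ have lengths $\ell_i\ge2000$ and $|E|\ge|S|^{0.99}$. Then there are $T$ and non-zero ideals $J_i\subseteq S_i$ such that $\prod_{i\in T}J_i$ is $32$-generated by $E$ and has at least $|S|^{1/4}$ elements.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $d\ge1$.

(a) We use two types on $S_i$. The first consists of all non-empty sets and has weight $|S_i|^{-1/4}$. The second consists of the sets with more than $|S_i|^{3/4}$ elements and has weight $1-|S_i|^{-1/4}$. Then \eqref{e:types} holds, and sets of the second type are $0$-spread.

Regard the weights as probabilities, and choose $k=\lfloor16/\eta\rfloor+1$ type vectors independently. By Lemma \ref{l:types}, all of them are types of $E$ with probability at least $|S|^{-k\eta/16}$. Let $U$ be the set of $i$ at which all $k$ vectors have the first type. Then
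\[
\bbe\prod_{i\in U}|S_i|^{k/8}\le\prod_{i}(1+|S_i|^{-k/8})\le2^d\le|S|.
\]
So $\prod_{i\in U}|S_i|>|S|^{\eta}$ has probability at most $|S|^{1-k\eta/8}<|S|^{-k\eta/16}$. We can therefore fix $k$ types of $E$ for which $\prod_{i\in U}|S_i|\le|S|^{\eta}$. Let $T$ be the complement of $U$.

Given a target in $\prod_{i\in T}S_i$, we build elements $x_{n,j}\in E$, for $n\le k$ and $j\le16$, one coordinate at a time, with $x_{n,j}$ following the $n$-th type vector. At $i\in T$, some vector $n$ has the second type. We choose the $i$-th coordinates of the elements that follow the other vectors in any admissible way. By Lemma \ref{l:spread}, the remaining sixteen coordinates can be chosen so that $\sum_{n\le k}\sum_{j\le8}x_{n,2j-1}x_{n,2j}$ meets the target at $i$.

(b) Let $Q_i$ be the order of the residue field of $S_i$, and let $\xi_i$ be its generator $\xi$. The first type consists of all non-empty sets and has weight $|S_i|^{-1/16}$. In addition, each coset $z+\xi_i^mS_i$ with $m\le\ell_i/4$ gives a type of weight $Q_i^{-m}$. It consists of the sets $B$ such that $B-z$ contains an $m$-spread set. These coset types have total weight $\lfloor\ell_i/4\rfloor+1\le\ell_i$.

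To check \eqref{e:types}, remove from $B$ every coset whose type contains $B$, and call the remainder $B'$. Suppose $B'\ne\varnothing$. Among all cosets of all ideals $\xi_i^mS_i$, choose one that maximizes $Q_i^{3m/4}|B'\cap(z+\xi_i^mS_i)|$. The uniform measure shows that $(B'-z)\cap\xi_i^mS_i$ is $m$-spread. This coset was not removed, so $m>\ell_i/4$. By maximality, $|B'|\le Q_i^{3m/4}Q_i^{\ell_i-m}\le|S_i|^{15/16}$. This proves \eqref{e:types}.

Group the types of $E$ according to the set $T$ of positions at which they have a coset type. There are at most $2^d$ groups. By Lemma \ref{l:types}, some type of $E$ therefore satisfies
\[
\prod_{i\notin T}|S_i|^{-1/16}\prod_{i=1}^d(2\ell_i)\ge|S|^{-0.01}.
\]
Since $2\ell_i\le|S_i|^{0.01}$, we get $\prod_{i\in T}|S_i|\ge|S|^{1/2}$.

Let $z_i+\xi_i^{m_i}S_i$, for $i\in T$, be the cosets in this type. Build $x_0\in E$ whose coordinates in $T$ lie in these cosets. Put $J_i=\xi_i^{2m_i}S_i$, so that $|J_i|\ge|S_i|^{1/2}$. Now build $x_1,\dots,x_{16}\in E$ one coordinate at a time. By Lemma \ref{l:spread}, we can make $\sum_{j\le8}(x_{2j-1}-x_0)(x_{2j}-x_0)$ equal on $T$ to any given element of $\prod_{i\in T}J_i$.
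\end{proof}

\subsection{Proof of Theorem \ref{t:global}.}
We assume $\eta<1/3$ and prove the theorem with $5\eta$ in place of $\eta$. All constants below depend only on $\eta$. Write $\afr=\prod_{i\in I}\pfr_i^{N_i}$. Let $\ocal_i$ be the completion of $R$ at $\pfr_i$, with valuation $v_i$. Then $W=\log N(\afr)$. We may assume that $W>0$ and that $\pi_{\afr}$ is injective on $A$.

\step{1}{Normalizing} Let $x,g_1,\dots,g_{\nu}$ be independent and uniform on $A$. For each $i$, let $j(i)$ minimize $v_i(g_j)$, and put $a_i=g_{j(i)}$. Let $U=\{i\mid v_i(x)<v_i(a_i)\}$. By symmetry, $\bbp(i\in U)\le1/(\nu+1)$. So for large $\nu$ we have $H(U)+\bbe w(U)\le\eta W$, and
\[
\log|A|=H(x|g_1,\dots,g_{\nu})\le\eta W+H(\pi_{I\setminus U}(x)\mid U,g_1,\dots,g_{\nu}).
\]
Hence we can fix the $g_j$ and $U$ so that the set
\[
A':=\{x\in A\mid v_i(x)\ge v_i(a_i)\text{ for all }i\notin U\}
\]
satisfies $|\pi_{I\setminus U}(A')|\ge|A|e^{-\eta W}$. It contains all the $g_j$.

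Let $I_0$ be the set of $i\notin U$ with $v_i(a_i)\le(1-\eta)N_i$. At any other $i\notin U$, the set $A'$ meets at most $e^{\eta w_i}$ classes modulo $\pfr_i^{N_i}$. Therefore
\[
X:=\{(x/a_i)_{i\in I_0}\mid x\in A'\}\subseteq\prod_{i\in I_0}\ocal_i
\]
is $\nu$-normalized, and $|\pi_{I_0}(X)|\ge|A|e^{-2\eta W}$.

\smallskip\noindent{\bf Claim.} There are a constant $C_1$, a set $T\subseteq I_0$, integers $M_i\le C_1N_i$, and non-zero ideals $J_i$ of standard rings $S_i\subseteq\pi_{M_i}(\ocal_i)$, such that $\prod_{i\in T}J_i$ is $C_1$-generated by $X$ and has at least $|\pi_{I_0}(X)|e^{-3\eta W}$ elements.

\smallskip
Let $\overline X$ be the image of $X$ in the product of the residue fields. We prove the Claim in two cases.

\step{2}{The case $|\overline X|\ge|\pi_{I_0}(X)|e^{-2\eta W}$} Apply Proposition \ref{p:many} in the field case, with every $N_i$ replaced by $1$, $c=\eta/3$ and $\gamma=\eta/144$. Then apply Lemma \ref{l:dense}(a) with $\eta/3$ in place of $\eta$. We get a product of fields, boundedly generated by $X$, with at least $|E|^{1-\eta/3}\ge|\overline X|e^{-\eta W}$ elements. The Claim holds with $J_i=S_i$.

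\step{3}{The opposite case: an element of controlled valuation} Now $X$ meets at most $|\overline X|e^{\eta W}<|\pi_{I_0}(X)|e^{-\eta W}$ classes modulo $\prod\pfr_i^{\lceil\eta N_i\rceil}$. So the part $X_1$ of $X$ in one of these classes has $|\pi_{I_0}(X_1)|>e^{\eta W}$. Partition $I_0$ according to the value of $j(i)$. One part $I_1$ satisfies $\log|\pi_{I_1}(X_1)|\ge2c_0W$, where $c_0=\eta/(2\nu)$. There is an element $g\in X$ all of whose coordinates in $I_1$ equal $1$.

Let $x,x'$ be independent and uniform on a set of representatives in $X_1$ for $\pi_{I_1}(X_1)$. For $i\in I_1$, let $h_i$ be the entropy of $\pi_{N_i}x_i$ given $(\pi_{N_j}x_j)_{j\in I_1,\,j<i}$. The indices with $h_i\ge c_0w_i$ contribute at least $c_0W$ to $\sum h_i$.

Take such an index, and let $1-\zeta$ be the largest atom of $\pi_{N_i}x_i$. Then $c_0w_i\le\phi(\zeta)+\zeta w_i$, so $\zeta$ is at least a constant $\zeta_0>0$. Thus $v_i(x_i-x_i')<N_i$ with probability at least $\zeta_0$. By averaging, there is $y\in X_1-X_1$ such that $I_2:=\{i\in I_1\mid v_i(y_i)<N_i\}$ satisfies
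\[
\log|\pi_{I_2}(X_1)|\ge\sum_{i\in I_2}h_i\ge c_1W,\qquad\text{where }c_1:=\zeta_0c_0.
\]
We also have $v_i(y_i)\ge\eta N_i$. So, with $k=\lceil1/\eta\rceil$ and $u=y^k$,
\[
N_i\le v_i(u_i)\le kN_i\qquad\text{for all }i\in I_2.
\]

\step{4}{The opposite case: thickening} Restrict everything to $I_2$. Let $X_2\subseteq X_1$ be a set of representatives for $\pi_{I_2}(X_1)$, and let $x_0\in X_2$. For an integer $L$, to be chosen below, put
\[
X':=1+\sum_{j=0}^{L-1}u^j(X_2-x_0),\qquad N_i':=Lv_i(u_i),\qquad W':=\sum_{i\in I_2}N_i'\log q_i.
\]
Then $1\in X'$. Using $g$ to homogenize, we see that $X'$ is generated by $X$ with a constant that depends only on $\eta$ and $L$.

Distinct elements of $X_2$ are distinct modulo $u$. Hence $X'$ meets $|X_2|^L\ge e^{c_1LW}$ classes modulo $\prod\pfr_i^{N_i'}$. It follows that $c_1LW\le W'\le kLW$, and that the number of these classes is at least $e^{\vare'W'}$, where $\vare':=c_1/k$ {\em does not depend on $L$}.

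Apply Proposition \ref{p:many} to $X'$ and the $N_i'$ in the thick case, with $c=\vare'/2$, $\gamma=1/2000$ and $\nu=1$. This is allowed if $L\ge4/c$. Then apply Lemma \ref{l:dense}(b). We get a product of ideals with at least $e^{\delta W'}\ge e^{\delta c_1LW}$ elements, where $\delta>0$ depends only on $\vare'$. Choose $L\ge\max(4/c,1/(\delta c_1))$. The product then has at least $e^W\ge|\pi_{I_0}(X)|$ elements, and the Claim is proved.

\step{5}{Returning to $\gen{A}{C}$} Let $F$ be the polynomial given by the Claim, and let $n$ be its degree. For each $z\in\prod_{i\in T}J_i$ there is a value $f(z)$ of $F$ at elements of $A$ such that
\[
f(z)\equiv a_i^nz_i\pmod{a_i^n\pfr_i^{M_i}\ocal_i}\qquad(i\in T).
\]
Write $z=\sum_{j\le\nu}z^{(j)}$, where $z^{(j)}$ is supported on $\{i\mid j(i)=j\}$. Let $C=\lceil C_1\max(\nu,1/\eta)\rceil$. The element
\[
\sum_{j=1}^{\nu}g_j^{C-n}\big(f(z^{(j)})-f(0)\big)
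\]
is a signed sum of products of $C$ elements of $A$. It has equally many positive and negative terms, and at most $C$ of each. After adding cancelling pairs, we see that it lies in $\gen{A}{C}$. Since $v_i(g_j)\ge v_i(a_i)$, it is congruent to $a_i^Cz_i$ modulo $\pfr_i^{e_i}$ for each $i\in T$, where
\[
e_i:=Cv_i(a_i)+M_i\le C(1-\eta)N_i+C_1N_i\le CN_i.
\]

Put $\afr_2=\prod_{i\in T}\pfr_i^{e_i}$, so that $\afr_2\supseteq\afr^C$. Write $J_i=b_iS_i$ with $b_i\in\ocal_i$. By the Chinese remainder theorem, there is $a\in R$ with $a\equiv a_i^Cb_i\pmod{\pfr_i^{e_i}}$ for all $i\in T$. Then $(\afr_2:a)=\prod_{i\in T}\pfr_i^{M_i-v_i(b_i)}$. The subring
\[
S:=\prod_{i\in T}\pi_{M_i-v_i(b_i)}(S_i)\subseteq R/(\afr_2:a)
\]
satisfies $aS=\prod_{i\in T}a_i^CJ_i\subseteq\pi_{\afr_2}(\gen{A}{C})$ and $|S|=\prod_{i\in T}|J_i|\ge|A|e^{-5\eta W}$. \qed

\begin{thebibliography}{GGMT}
\bibitem[Bou08]{Bou08} J. Bourgain, {\em The sum-product theorem in $\bbz_q$ with $q$ arbitrary}, J. Anal. Math. 106 (2008), 1--93.
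\bibitem[Bou10]{Bou10} J. Bourgain, {\em The discretized sum-product and projection theorems}, J. Anal. Math. 112 (2010), 193--236.
\bibitem[BG]{BG} J. Bourgain and A. Gamburd, {\em Expansion and random walks in ${\rm SL}_d(\bbz/p^n\bbz)$: II}, with an appendix by J. Bourgain, J. Eur. Math. Soc. 11 (2009), 1057--1103.
\bibitem[BKT]{BKT} J. Bourgain, N. Katz and T. Tao, {\em A sum-product estimate in finite fields, and applications}, Geom. Funct. Anal. 14 (2004), 27--57.
\bibitem[EM]{EM} G. A. Edgar and C. Miller, {\em Borel subrings of the reals}, Proc. Amer. Math. Soc. 131 (2003), 1121--1129.
\bibitem[GGMT]{GGMT} W. T. Gowers, B. Green, F. Manners and T. Tao, {\em On a conjecture of Marton}, Ann. of Math. 201 (2025), 515--549.
\bibitem[GKZ]{GKZ} L. Guth, N. H. Katz and J. Zahl, {\em On the discretized sum-product problem}, Int. Math. Res. Not. (2021), no. 13, 9769--9785.
\bibitem[KM]{KM} K. Krupi\'nski and S. Machado, {\em On the structure of approximate rings}, arXiv:2604.04581.
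\bibitem[MO]{MO} A. M\'ath\'e and W. O'Regan, {\em Discretised sum-product theorems by Shannon-type inequalities}, arXiv:2306.02943.
\bibitem[OR]{OR} W. O'Regan, {\em Bourgain's projection theorem over normed division algebras}, arXiv:2603.29145.
\bibitem[Paj]{Paj} A. Pajor, {\em Sous-espaces $\ell_1^n$ des espaces de Banach}, Hermann, Paris, 1985.
\bibitem[SG]{SG} A. Salehi Golsefidy, {\em Sum-product phenomena: $\pfr$-adic case}, J. Anal. Math. 142 (2020), 349--419; arXiv:1602.00400.
\bibitem[TZ]{TZ} J. Tang and X. Zhang, {\em Sum-product phenomenon in quotients of rings of algebraic integers}, arXiv:2308.08867.
\bibitem[Tao]{Tao} T. Tao, {\em Sumset and inverse sumset theory for Shannon entropy}, Combin. Probab. Comput. 19 (2010), 603--639.
\end{thebibliography}
\end{document}
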